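\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\exsltwo}{\mathfrak{sl}_2(\wedge)}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\oK}{\overline{\mathbb{K}}}
\newcommand{\BN}{\mathcal{BN}}
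\newcommand{\SKh}{\mathrm{SKh}}
\newcommand{\CKh}{\mathrm{CKh}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}

\title{Annular Khovanov homology, super current algebras, and Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigsby, Licata and Wehrli showed that the six-dimensional Lie superalgebra $\exsltwo$ acts on the sutured annular Khovanov homology of any annular link. We extend their action to the infinite-dimensional Lie superalgebra $\sltwo[y,\xi]\rtimes\C\delta$, where $y$ is even, $\xi$ is odd, and $\delta=y\partial_\xi$. The extended action commutes with annular link cobordisms, and in particular with the symmetric group action on cables. For the closure of a sufficiently twisted braid, the highest weight vector generates the full local Weyl module. It follows that the operators satisfy no further universal relations.
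\end{abstract}

\maketitle

\section{Introduction}

For links in a solid torus, the Lie algebra behind the Jones polynomial remains visible after categorification: it acts on the homology groups. It is natural to ask how far this symmetry extends. We show that it extends to an infinite-dimensional current algebra, and that the extension is generated by one new operator.

\subsection{Known symmetries of annular link homology}

Let $\bL\subset A\times I$ be a link in a thickened annulus, and let $\SKh(\bL)$ be its sutured annular Khovanov homology \cite{APS} over $\C$. It has a homological grading $i$, a quantum grading $j'$, and a weight grading $k$. The main theorem of Grigsby-Licata-Wehrli \cite{GLW} makes $\SKh(\bL)$ a module over the exterior current algebra
\[
\exsltwo=\sltwo\otimes\C[\xi],\qquad \xi\text{ odd},\quad \xi^2=0,
\]
naturally with respect to cobordisms. For $n$--cables they also construct a commuting action of $\fS_n$.

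These results have since been developed in several directions. Queffelec-Rose \cite{QR} constructed an $\mathfrak{sl}_N$ action on annular Khovanov-Rozansky homology, and Gorsky-Wedrich \cite{GW} studied symmetric group actions in that setting. Beliakova-Putyra-Wehrli \cite{BPW} deformed the annular complex over $\C[q^{\pm1}]$ and obtained an action of $U_q(\sltwo)$ on the deformation. Davis \cite{Davis} refined the $\exsltwo$ action to an $L_\infty$--module structure.

The polynomial current algebra $\sltwo[y]$ is also close at hand, being the trace of categorified $\sltwo$ \cite{BHLZ}; see \cite[Sec.~1.3]{GLW} and Keese's thesis \cite{Keese}. To our knowledge, it has not previously been shown to act on $\SKh(\bL)$ as an annular link invariant.

\subsection{The super current algebra and sutured annular Khovanov homology}

Let $\C[y,\xi]$ be the free supercommutative algebra on an even variable $y$ and an odd variable $\xi$, and put
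\[
\fa:=\sltwo[y,\xi]=\sltwo\otimes\C[y,\xi],\qquad \fg:=\fa\rtimes\C\delta,\qquad \delta=y\,\partial_\xi .
\]
The $(i,j')$--degrees of $\xi$, $y$, $\delta$ are $(1,2)$, $(2,2)$, $(1,0)$, respectively. Both $\exsltwo$ and $\sltwo[y]$ are subalgebras of $\fg$.

\begin{theorem}\label{thm:action}
For every annular link $\bL$, the action of $\exsltwo$ on $\SKh(\bL)$ extends to a graded action of $\fg$, in which $\delta$ acts as the derivative at $q=1$ of the quantum annular differential. Annular link cobordisms induce homomorphisms of $\fg$--modules. In particular, the isomorphism class of the $\fg$--module $\SKh(\bL)$ is an invariant of $\bL$.
\end{theorem}

The new operators are explicit. For $a\in\sltwo$, the element $a\otimes y$ acts as the anticommutator of $\delta$ with the operator $a\otimes\xi$ of \cite{GLW}, and the rest of $\fg$ acts by iterated commutators. The content of the theorem is that these operators satisfy all the relations of $\fg$.

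Every operator coming from $\exsltwo$ has degree satisfying $j'\geq 2i$, and so does every higher operation of a graded $L_\infty$--module structure over $\exsltwo$ on $\SKh(\bL)$. In contrast, $\delta$, $a\otimes y^r$ and $a\otimes y^r\xi$ have $j'<2i$ for $r\geq1$. When nonzero, they are therefore not combinations of composites of those operations.

\begin{corollary}\label{cor:cables}
If $\bL$ is the $n$--cable of a framed knot in $A\times I$, then $\SKh(\bL)$ carries commuting actions of $\fg$ and $\fS_n$.
\end{corollary}

We next show that the action is as large as it can be. Let $V$ be the defining representation of $\sltwo$. Let $\oL_n$ be the quotient of $\C[y_1,\dots,y_n,\xi_1,\dots,\xi_n]$ by the ideal generated by the $\fS_n$--invariants of positive degree, and let
\[
\cW_n:=(\oL_n\otimes V^{\otimes n})^{\fS_n}
\]
be the \emph{local Weyl module} of highest weight $n$. If $\beta$ is an $n$--strand braid, then the weight $n$ subspace of $\SKh(\widehat\beta)$ is spanned by a single vector $v_\beta$. Write $\FT=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist.

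\begin{theorem}\label{thm:weyl}
For every $n$--strand braid $\beta$, the $\fg$--submodule of $\SKh(\widehat\beta)$ generated by $v_\beta$ is a quotient of $\cW_n$. It is isomorphic to $\cW_n$ if $\beta=\gamma\,\FT^{\ell}$ with $\gamma$ quasipositive and $2\ell\geq n^2$.
\end{theorem}

This applies, for example, to the annular torus links $T_{n,m}$ with $m$ large. The bound on $\ell$ is not sharp (see Section \ref{sec:ex}).

\begin{theorem}\label{thm:faithful}
Every nonzero element of the enveloping algebra $U(\fg)$ acts nontrivially on $\SKh(\bL)$ for some annular link $\bL$.
\end{theorem}

All of these statements concern homology. We do not construct an $L_\infty$ refinement of the $\fg$ action.

\subsection{The $\fg$ action via traces of Soergel bimodules}

Gorsky-Hogancamp-Wedrich \cite{GHW} showed that the derived horizontal trace of the category of Soergel bimodules is governed by the algebra $\C[x_1,\dots,x_n,\theta_1,\dots,\theta_n]\rtimes\fS_n$. Here $x_i$ is a dot on the $i$th essential circle, and the odd variable $\theta_i$ records a dot travelling once around that circle. Our variables $\xi$ and $y$ are Koszul dual to $x$ and $\theta$. The deformation of \cite{BPW} introduces a differential $d\theta=(q^2-1)x$, and its Koszul dual is, to first order, $\delta\xi=y$. This also accounts for the appearance of $\exsltwo$, for which \cite{GLW} asks for a conceptual explanation.

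Several ideas here come from earlier work. Koszul duality between $\theta$ and $y$ was proposed in \cite{GHW} and used by Ho-Li \cite{HL} to relate the trace to Hilbert schemes. Trinh \cite{Trinh} constructed a related trace, valued in modules over the endomorphism ring of the Springer sheaf. Evaluations of the underived trace, including the annular one, are studied in \cite{QR,QRS,GW}. For closed braids, one should be able to extract a conjugation-invariant action of $\fa$ from \cite{GHW,HL} by Koszul and Schur-Weyl duality.

Our contribution is to generate the action from \cite{GLW} and a single Bockstein operator, which makes it available for all annular links and all cobordisms, and to prove Theorems \ref{thm:weyl} and \ref{thm:faithful}. The main results that we quote are Theorems \ref{thm:GLW}, \ref{thm:BPW} and \ref{thm:GHW} below. We do not use the formality theorem of \cite{HL}.

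\subsection{Organization}

\begin{itemize}
\item Sections \ref{sec:rep} and \ref{sec:top} contain algebraic and topological background, and the definition of $\delta$.
\item In Section \ref{sec:trace} we regard the annular TQFT as a module over the derived trace, and embed its Ext algebra in an explicit algebra.
\item In Section \ref{sec:action} we prove Theorem \ref{thm:action} and Corollary \ref{cor:cables}.
\item In Section \ref{sec:weyl} we prove Theorems \ref{thm:weyl} and \ref{thm:faithful}.
\item In Section \ref{sec:ex} we compute the new operators by hand for two-strand torus links.
\item The appendix checks the signs in the functor from Soergel bimodules to cobordisms.
\end{itemize}

\section{Representation theoretic preliminaries}\label{sec:rep}

Complexes are graded cohomologically, parity is cohomological degree modulo $2$, and brackets are supercommutators.

\subsection{The Lie superalgebras $\fa$ and $\fg$}

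Let $e,f,h$ be the standard basis of $\sltwo$, and let $v_+$ and $v_-=fv_+$ be the standard basis of $V$. The brackets of $\fg$ are
\[
[a\otimes p,\,b\otimes p']=[a,b]\otimes pp',\qquad [\delta,\,a\otimes p]=a\otimes y\,\partial_\xi p,\qquad [\delta,\delta]=0 .
\]
Since $\sltwo$ is simple, $\fa$ is generated by $\sltwo$, $f\otimes\xi$ and $f\otimes y$. Hence $\fg$ is generated by $\sltwo$, $f\otimes\xi$ and $\delta$. The elements called $v_2,v_0,v_{-2}$ in \cite{GLW} are $e\otimes\xi$, $h\otimes\xi$, $f\otimes\xi$.

\subsection{Weyl modules}

Fix $n\geq 1$. Let $\Lambda=\C[y_1,\dots,y_n,\xi_1,\dots,\xi_n]$ be the free graded commutative algebra with $y_i$ in degree $2$ and $\xi_i$ in degree $1$. There is an algebra homomorphism
\[
\rho\colon U(\fa)\longrightarrow\Lambda\otimes\End(V^{\otimes n}),\qquad \rho(a\otimes p)=\sum_{i=1}^n p(y_i,\xi_i)\otimes a^{(i)},
\]
where $a^{(i)}$ is $a$ acting on the $i$th factor. Letting $\delta$ act as $\sum_i y_i\partial_{\xi_i}$ makes $\Lambda\otimes V^{\otimes n}$ a $\fg$--module, and the action commutes with the diagonal action of $\fS_n$. Put $\bv:=1\otimes v_+^{\otimes n}$.

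Let $\oL=\oL_n=\Lambda/(\Lambda^{\fS_n}_+)$ be the superspace coinvariant ring (cf. \cite{RW}). We need three elementary facts about it.
\begin{itemize}
\item It has no nonzero $\fS_n$--invariants in positive degree, by averaging.
\item Its part of degree zero in the $\xi_i$ is the classical coinvariant algebra, in which $y_i^r\neq0$ for $r<n$.
\item It is spanned by products of classical coinvariants with monomials in the $\xi_i$, so it is finite-dimensional and vanishes above degree $n(n-1)+n=n^2$.
\end{itemize}
The part of $\cW_n=(\oL\otimes V^{\otimes n})^{\fS_n}$ of degree zero in the $\xi_i$ is the $2^n$--dimensional Weyl module for $\sltwo[y]$ of Chari-Pressley \cite{CP}. The next lemma is the super version of an argument of Feigin-Loktev \cite{FL}.

\begin{lemma}\label{lem:weyl}
The $\fa$--module $(\Lambda\otimes V^{\otimes n})^{\fS_n}$ is generated by $\bv$. The kernel of its projection onto $\cW_n$ is generated by the vectors $\rho(h\otimes p)\bv$, for $p$ a nonconstant monomial.
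\end{lemma}

\begin{proof}
The power sums $P(p)=\sum_i p(y_i,\xi_i)$ generate $\Lambda^{\fS_n}$. Indeed, the symmetrization of a monomial involving $m$ indices is a multiple of a product of $m$ power sums, modulo symmetrizations of monomials involving fewer indices. Multiplication by $P(p)$ supercommutes with $\rho(\fa)$, and $P(p)\bv=\rho(h\otimes p)\bv$. So for homogeneous $u\in U(\fa)$,
\begin{equation}\label{eq:powersum}
P(p)\,\rho(u)\bv=\pm\rho(u)\,\rho(h\otimes p)\bv .
\end{equation}
Thus the submodule generated by $\bv$ is stable under $\Lambda^{\fS_n}$.

Taking the coefficient of $v_-^{\otimes m}\otimes v_+^{\otimes (n-m)}$ identifies the invariants of weight $n-2m$ with $\Lambda^{\fS_m\times\fS_{n-m}}$. For the vector $\rho(f\otimes p_1)\cdots\rho(f\otimes p_m)\bv$, this coefficient is the $\fS_m$--symmetrization of $p_1(y_1,\xi_1)\cdots p_m(y_m,\xi_m)$. We therefore obtain every invariant in the first $m$ pairs of variables. These generate $\Lambda^{\fS_m\times\fS_{n-m}}$ over $\Lambda^{\fS_n}$, because a power sum in the last $n-m$ pairs is a full power sum minus one in the first $m$ pairs. This proves the first claim.

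By averaging, the projection to $\cW_n$ is onto, with kernel $\Lambda_+^{\fS_n}\cdot(\Lambda\otimes V^{\otimes n})^{\fS_n}$. The second claim now follows from \eqref{eq:powersum}.
\end{proof}

\subsection{Bocksteins and Ext algebras}\label{sec:bock}

Let $\Bbbk=\C[q^{\pm1}]$. Suppose that $C_q$ is a complex of $\Bbbk$--modules on which $q-1$ is injective, and let $C=C_q/(q-1)C_q$. The \emph{Bockstein}
\[
\Bk\colon H^j(C)\longrightarrow H^{j+1}(C)
\]
sends the class of $c$ to the class of $(q-1)^{-1}d\tilde c$, where $\tilde c\in C_q$ is a lift of $c$. It squares to zero, commutes with $\Bbbk$--linear chain maps, and satisfies the Leibniz rule for $\Bbbk$--bilinear pairings of such complexes.

Let $\cC$ be a small dg category over $\C$ or $\Bbbk$, whose morphism complexes are degreewise free and lie in degrees $\leq0$. Let $G$ be a linear functor from $H^0(\cC)$ to free modules of finite rank, regarded as a dg $\cC$--module. We write $\REnd_\cC(G)$ for the usual bar cochain complex. A cochain of length $r$ assigns, multilinearly, a map $G(X_r)\to G(X_0)$ to each string of morphisms $X_0\leftarrow\cdots\leftarrow X_r$. The differential is the sum of the Hochschild differential and the differential induced from $\cC$, and the cup product makes $\REnd_\cC(G)$ a dg algebra. We use the following standard properties.

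\begin{itemize}
\item Over $\C$, the cohomology of $\REnd_\cC(G)$ is the Yoneda algebra $\Ext_\cC(G,G)$ in the derived category $D(\cC)$.
\item Restriction along a dg functor is a homomorphism of dg algebras.
\item Over $\Bbbk$, each term is a product of copies of $\Bbbk$, and the construction commutes with setting $q=1$. So the Ext algebra at $q=1$ has a Bockstein, which is a derivation and commutes with restriction.
\item If $\cC$ lies in degree $0$ and $(M,d)$ is a bounded complex over its additive closure, then
\[
\ev_M\colon\REnd_\cC(G)\longrightarrow\End(G(M)),\qquad c\longmapsto c(d,\dots,d),
\]
is a homomorphism of dg algebras. (The inner terms of the Hochschild differential contain $d^2$ and vanish.) Over $\C$ it induces the action of $\Ext_\cC(G,G)$ given by the functor $G\mapsto H(G(M))$ on $D(\cC)$.
\end{itemize}

\section{Topological preliminaries}\label{sec:top}

\subsection{Sutured annular Khovanov homology}

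Let $\BN(A)$ be Bar-Natan's category \cite{BN} of closed $1$--manifolds in $A$ and $\C$--linear combinations of dotted cobordisms. The relations say that a sphere is $0$, a once-dotted sphere is $1$, two dots on a component give $0$, and a neck equals the sum of the two ways of cutting it and dotting one side. We give a dot degree $2$, a saddle degree $1$, and a birth or death degree $-1$.

Khovanov's TQFT defines a functor on $\BN(A)$. Its generators on an essential circle are written $v_\pm$ and have $k=\pm1$. Those on a trivial circle are written $w_\pm$ and have $k=0$. No cobordism increases $k$. Let $\cF$ and $\cF_-$ be the components of the TQFT of $k$--degree $0$ and $-2$. Then $\cF$ is a functor, the \emph{annular TQFT}, and
\begin{equation}\label{eq:derivation}
\cF_-(S'S)=\cF(S')\,\cF_-(S)+\cF_-(S')\,\cF(S).
\end{equation}
Applying $\cF$ to the cube of resolutions of a diagram $D$ gives the complex $(\CKh(D),\partial_0)$, with homology $\SKh(\bL)$. Applying $\cF_-$ to the edges of the cube gives an operator $\partial_-$. The grading $j'$ is $j-k$, where $j$ is Khovanov's quantum grading.

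Let $\sltwo$ act trivially on trivial circles. On the $m$th essential circle from the inside, let
\[
ev_-=(-1)^{m-1}v_+,\qquad fv_+=(-1)^{m-1}v_-,\qquad hv_\pm=\pm v_\pm .
\]
Rescaling $v_-$ by $(-1)^{m-1}$ identifies this representation with $V$.

\begin{theorem}[{Grigsby-Licata-Wehrli \cite[Secs.~4--6]{GLW}}]\label{thm:GLW}
These formulas define an action of $\sltwo$ by natural endomorphisms of $\cF$. Together with $f\otimes\xi\mapsto\partial_-$, it generates an action of $\exsltwo$ on $\SKh(\bL)$. This action commutes with the maps induced by isotopies and annular link cobordisms.
\end{theorem}

\subsection{Quantum annular homology and the operator $\delta$}

Fix a radial arc $\mu\subset A$, the \emph{seam}. Diagrams will be transverse to $\mu$, with no crossings on it. The $\Bbbk$--linear category $\BN_q(A)$ is defined like $\BN(A)$, with one change: moving a piece of cobordism of degree $m$ through the cooriented membrane $\mu\times I$ multiplies the cobordism by $q^m$. Equivalently, $\BN_q(A)$ is the $q$--twisted horizontal trace of the bicategory of flat tangles and dotted cobordisms. An exposition of the following results is given in \cite[Sec.~2]{AKW}.

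\begin{theorem}[{Beliakova-Putyra-Wehrli \cite[Sec.~6, Thms.~6.3 and B]{BPW}}]\label{thm:BPW}
There is a functor $\cF_q$ from $\BN_q(A)$ to $(j',k)$--graded free $\Bbbk$--modules of finite rank, which specializes to $\cF$ at $q=1$ and has the following properties.
\begin{enumerate}
\item It kills every cobordism with a dot on a component containing an essential curve.
\item Modulo these cobordisms, and after adjoining sums and grading shifts, $S^1\times(-)$ is an equivalence from the Temperley-Lieb category to $\BN_q(A)$. Under it, $\cF_q$ becomes the standard monoidal functor to $U_q(\sltwo)$--modules.
\item Let $(\CKh_q(D),\partial_q)$ be the result of applying $\cF_q$ to the cube of resolutions. Every movie of an annular link cobordism induces a chain map of these complexes, which specializes at $q=1$ to the usual map.
\end{enumerate}
\end{theorem}

\begin{definition}
The operator $\delta$ on $\SKh(\bL)$ is the Bockstein of $\CKh_q(D)$.
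\end{definition}

Concretely, one writes $\partial_q$ as a matrix, differentiates at $q=1$, and passes to homology. The next lemma is immediate from Theorem \ref{thm:BPW} and Section \ref{sec:bock}.

\begin{lemma}\label{lem:delta}
The operator $\delta$ has $(i,j',k)$--degree $(1,0,0)$, squares to zero, and commutes with the maps induced by isotopies and annular link cobordisms. The Bockstein of the complex $\End_\Bbbk(\CKh_q(D))$ is the operator $[\delta,-]$ on $\End(\SKh(\bL))$.
\end{lemma}

\subsection{Annular links as closures of words}

Number the strands of an $(n,n)$ tangle from the inside of $A$. Let $E_i$ be the flat tangle with a cap and a cup joining strands $i$ and $i+1$.

\begin{lemma}\label{lem:words}
Every nonempty annular link is isotopic, for some $n$, to the closure of a word in the $(n,n)$ tangles $\sigma_i^{\pm1}$ and $E_i$.
\end{lemma}

\begin{proof}
Cut along a generic meridional disk to get an $(m,m)$ tangle. Put it in bridge position, by dragging the local minima down and the local maxima up. It then consists of $r$ cups, a braid $\gamma$ on $m+2r$ strands, and $r$ caps. After changing $\gamma$, we may assume that the cups and the caps join strands $m+2s-1$ and $m+2s$, for $1\leq s\leq r$. Sliding the caps around the annulus until they meet the cups gives the closure of $\gamma E_{m+1}E_{m+3}\cdots E_{m+2r-1}$.
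\end{proof}

\section{The annular TQFT and the derived trace}\label{sec:trace}

We fix $n\geq1$ in this section. The internal grading of bimodules is used only to define the twist by $q$. Otherwise we forget it, and we omit internal grading shifts.

\subsection{Soergel bimodules and cobordisms}\label{sec:soergel}

Let $R=\C[x_1,\dots,x_n]$ with $\deg x_i=2$, let $s_i=(i\ \,i+1)$, and let $B_i=R\otimes_{R^{s_i}}R$, with its usual grading. Let $\cS$ be the strict monoidal category whose objects are words in $B_1,\dots,B_{n-1}$ and whose morphisms are all bimodule maps between the corresponding tensor products. We write the tensor product as juxtaposition, and the empty word as $\one$. Each $B_i$ is self-adjoint. Let $\cB$ be the monoidal category of flat $(n,n)$ tangles and dotted cobordisms.

\begin{lemma}\label{lem:functor}
There is a degree-preserving monoidal functor $\cS\to\cB$ sending $B_i$ to $E_i$, sending $x_i$ to $(-1)^{i-1}$ times a dot on the $i$th sheet, and sending the standard maps $\one\to B_i$ and $B_i\to\one$ to nonzero multiples of the saddles.
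\end{lemma}

This is a variant of a functor of Vaz \cite{Vaz}; see also \cite{Elias}. We check it in our conventions in the appendix.

Let $\Delta_i=(\one\to B_i)$ and $\Delta_i^{-1}=(B_i\to\one)$ be the Rouquier complexes, with $\one$ in degree $0$. We scale their differentials so that they map exactly to saddles. Up to homotopy equivalence, these complexes are mutually inverse and satisfy the braid relations \cite{Rouquier}. To a word in the $\sigma_i^{\pm1}$ and $E_i$ we assign the corresponding tensor product $M$ of the $\Delta_i^{\pm1}$ and $B_i$. The image of $M$ in $\cB$ is the cube of resolutions of the word, up to overall shifts.

\subsection{A twisted derived trace}

For $X,X'\in\cS$, consider the simplicial $\Bbbk$--module whose $r$--simplices are
\[
\bigoplus_{Y_0,\dots,Y_r\in\cS}\Bbbk\otimes\Hom(Y_1,Y_0)\otimes\cdots\otimes\Hom(Y_r,Y_{r-1})\otimes\Hom(XY_0,Y_rX').
\]
The degeneracies insert identity maps. For homogeneous $c_1$, the faces are
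\begin{align*}
d_0(c_1|\cdots|c_r|g)&=q^{\deg c_1}\,(c_2|\cdots|c_r|\,g\circ(\id_X\otimes c_1)),\\
d_m(c_1|\cdots|c_r|g)&=(c_1|\cdots|c_mc_{m+1}|\cdots|c_r|g)\qquad(0<m<r),\\
d_r(c_1|\cdots|c_r|g)&=(c_1|\cdots|c_{r-1}|\,(c_r\otimes\id_{X'})\circ g).
\end{align*}
Define a composition by
\[
(c'_1|\cdots|c'_r|g')\circ(c_1|\cdots|c_r|g)=\big(c_1\otimes c_1'\,|\cdots|\,c_r\otimes c_r'\,|\,(\id_{Y_r}\otimes g')\circ(g\otimes\id_{Y_0'})\big).
\]
It is associative and unital. It commutes with the faces by the interchange law and the additivity of $\deg$. Taking normalized chains, with $r$--simplices in degree $-r$, and using the shuffle map, we obtain a dg category $\cT_q$ with the same objects as $\cS$. Its morphism complexes are degreewise free, since the degeneracies do not involve $q$. The simplices with $r=0$ and $Y_0=\one$ give a functor $\Bbbk\otimes\cS\to\cT_q$.

The category $H^0(\cT_q)$ is the $q$--twisted horizontal trace of $\cS$. Lemma \ref{lem:functor} therefore gives a functor $H^0(\cT_q)\to\BN_q(A)$. It takes $g\colon XY\to YX'$ to a cobordism in a cube, and glues together the two walls labelled $Y$ to form the membrane. With the appropriate coorientation, the relation $d_0=d_1$ is the defining relation of $\BN_q(A)$. In this way $\cF_q$ becomes a dg $\cT_q$--module concentrated in degree $0$.

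Let $\cA_q=\cT_q(\one,\one)$. The simplices with all $Y_m=\one$ form a simplicial commutative algebra, so they span a graded commutative dg subalgebra of $\cA_q$. It contains $x_i$ in degree $0$ and $\theta_i:=(x_i|1)$ in degree $-1$. We obtain a homomorphism of dg algebras
\[
\Omega_q:=\Bbbk[x_1,\dots,x_n,\theta_1,\dots,\theta_n]\longrightarrow\cA_q,\qquad d\theta_i=(q^2-1)x_i .
\]

Dropping the subscript $q$ means setting $q=1$. Then $\Omega$ has zero differential, $\cA$ is the Hochschild complex of $\cS$, and $\cT$ is the derived horizontal trace of \cite{GHW}. (Neither normalizing the chains nor adjoining sums and summands to $\cS$ changes the cohomology of the morphism complexes.)

\begin{theorem}[{Gorsky-Hogancamp-Wedrich \cite[Thm.~1.3, Rem.~1.5, Thm.~1.8]{GHW}}]\label{thm:GHW}
\leavevmode
\begin{enumerate}
\item The map $\Omega\to H(\cA)$ extends to an isomorphism of algebras $\Omega\rtimes\fS_n\cong H(\cA)$.
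\item The object $\one$ generates $\cT$ under shifts, cones and homotopy direct summands. Thus evaluation at $\one$ is an equivalence $D(\cT)\to D(\cA)$.
\end{enumerate}
\end{theorem}

\subsection{Restriction to $\Omega$}

By Theorem \ref{thm:BPW}(1), $\Omega_q$ acts on $\cF_q(\one)$ through the augmentation $x_i,\theta_i\mapsto0$. We identify $\cF(\one)$ with $V^{\otimes n}$. Restriction along $\Omega_q\to\cT_q$ gives an algebra homomorphism
\[
\res\colon\Ext_\cT(\cF,\cF)\longrightarrow\Ext_\Omega(V^{\otimes n},V^{\otimes n}),
\]
which commutes with the Bocksteins.

\begin{proposition}\label{prop:injective}
The homomorphism $\res$ is injective.
\end{proposition}

\begin{proof}
Put $N=\cF(\one)$. By Theorem \ref{thm:GHW}(2), $\Ext_\cT(\cF,\cF)=\Ext_\cA(N,N)$. Under the adjunction $\Ext_\Omega(N,N)=\Ext_\cA(\cA\otimes^L_\Omega N,N)$, the map $\res$ becomes precomposition with the counit
\[
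\cA\otimes^L_\Omega N\longrightarrow N .
\]
It suffices to show that the counit has a section in $D(\cA)$.

Choose cycles in $\cA$ representing the elements of $\fS_n$. By Theorem \ref{thm:GHW}(1), they give a quasi-isomorphism of right dg $\Omega$--modules $\bigoplus_{\fS_n}\Omega\to\cA$. So the cohomology of $\cA\otimes^L_\Omega N$ is concentrated in degree $0$, where it is $(R\rtimes\fS_n)\otimes_RN$.

Since $\cA$ lies in degrees $\leq0$, the objects of $D(\cA)$ with cohomology only in degree $0$ form a full subcategory equivalent to the category of modules over $H^0(\cA)=R\rtimes\fS_n$. The counit corresponds to the surjection $(R\rtimes\fS_n)\otimes_RN\to N$. All the $x_i$ act by zero on both sides, so this surjection splits by Maschke's theorem.
\end{proof}

\begin{lemma}\label{lem:koszul}
There is an isomorphism of algebras $\Ext_\Omega(V^{\otimes n},V^{\otimes n})\cong\Lambda\otimes\End(V^{\otimes n})$ under which $\Bk=\sum_iy_i\partial_{\xi_i}\otimes\id$. Here $\xi_i$ is the class of the length one cochain that extracts the coefficient of $x_i$.
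\end{lemma}

\begin{proof}
We have $\REnd_{\Omega_q}(\cF_q(\one))=\REnd_{\Omega_q}(\Bbbk)\otimes_\Bbbk\End_\Bbbk(\cF_q(\one))$, so it is enough to treat the module $\Bbbk$. Let $x_i^\vee,\theta_i^\vee\colon\Omega_q\to\Bbbk$ extract the coefficients of $x_i$ and $\theta_i$ in the monomial basis. These are length one cochains of total degrees $1$ and $2$, and both are closed for the Hochschild differential. By Koszul duality for polynomial and exterior algebras, $\Ext_\Omega(\C,\C)$ is the free graded commutative algebra on their classes.

Over $\Bbbk$, the formula $d\theta_i=(q^2-1)x_i$ gives
\[
d(x_i^\vee)=\pm(q^2-1)\,\theta_i^\vee,\qquad d(\theta_i^\vee)=0,
\]
with a sign independent of $i$. Put $\xi_i=[x_i^\vee]$ and $y_i=\Bk(\xi_i)=\pm2[\theta_i^\vee]$. Then $\Bk(y_i)=0$, and the claim follows because $\Bk$ is a derivation.
\end{proof}

\section{$\SKh$ and the super current algebra}\label{sec:action}

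We first construct the action inside $\Ext_\cT(\cF,\cF)$, and then evaluate it on links.

Each $a\in\sltwo$ is a natural endomorphism of $\cF$, so it defines a class $[a]\in\Ext^0_\cT(\cF,\cF)$. We regard $\cF_-$ as a length one cochain on $\cT$, through $\cT\to H^0(\cT)\to\BN(A)$. It vanishes on boundaries and satisfies \eqref{eq:derivation}, so it defines a class $[\cF_-]\in\Ext^1_\cT(\cF,\cF)$.

\begin{proposition}\label{prop:lift}
There is a unique algebra homomorphism $\tilde\rho\colon U(\fa)\to\Ext_\cT(\cF,\cF)$ with $\res\circ\,\tilde\rho=\rho$. It satisfies
\[
\tilde\rho(a)=[a],\qquad\tilde\rho(f\otimes\xi)=[\cF_-],\qquad\Bk(\tilde\rho(z))=\tilde\rho([\delta,z])
\]
for all $a\in\sltwo$ and $z\in\fa$.
\end{proposition}

\begin{proof}
By definition, $\res[a]=\sum_i1\otimes a^{(i)}=\rho(a)$.

In Khovanov's TQFT, a dot on an essential circle sends $v_+$ to $v_-$ and $v_-$ to $0$. The sign $(-1)^{i-1}$ in Lemma \ref{lem:functor} matches the sign in the definition of $f$, so $\cF_-(x_i)=f^{(i)}$. The cochain $\cF_-$ vanishes on all other monomials of $\Omega$. Hence, using Lemma \ref{lem:koszul},
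\begin{align*}
\res[\cF_-]&=\sum_i\xi_i\otimes f^{(i)}=\rho(f\otimes\xi),\\
\res(\Bk[\cF_-])&=\sum_iy_i\otimes f^{(i)}=\rho(f\otimes y).
\end{align*}

So $\rho$ sends a generating set of $U(\fa)$ into the image of $\res$. By Proposition \ref{prop:injective}, $\rho$ lifts uniquely to a homomorphism $\tilde\rho$, and the first two identities hold. The third may be checked after applying $\res$, where it reads $\Bk(\rho(a\otimes p))=\rho(a\otimes y\partial_\xi p)$. This follows from Lemma \ref{lem:koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
For the empty link we take the trivial action. Suppose next that $D$ is the closure of a word in the $(n,n)$ tangles $\sigma_i^{\pm1}$ and $E_i$, and let $M$ be the complex assigned to this word in Section \ref{sec:soergel}. Then $\cF_q(M)=\CKh_q(D)$, up to overall shifts. Restriction to $\cS$ followed by $\ev_M$ is a homomorphism of dg algebras
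\[
\REnd_{\cT_q}(\cF_q)\longrightarrow\End_\Bbbk(\CKh_q(D)).
\]
At $q=1$ it induces an algebra homomorphism
\[
\ev_M\colon\Ext_\cT(\cF,\cF)\longrightarrow\End(\SKh(\bL)).
\]
This sends $[a]$ to the action of $a$, and $[\cF_-]$ to $\partial_-$. By Lemma \ref{lem:delta} it also satisfies $\ev_M(\Bk c)=[\delta,\ev_M(c)]$.

By Proposition \ref{prop:lift}, $\Psi:=\ev_M\circ\,\tilde\rho$ is an action of $\fa$ which extends the action of Theorem \ref{thm:GLW}, and $[\delta,\Psi(z)]=\Psi([\delta,z])$ for $z\in\fa$. Since $\delta^2=0$, we have an action of $\fg$.

By Lemma \ref{lem:words}, any other nonempty diagram is related to such a $D$ by an isotopy. The induced isomorphism commutes with $\sltwo$, $\partial_-$ and $\delta$, by Theorem \ref{thm:GLW} and Lemma \ref{lem:delta}. So for every diagram there is an action of $\fg$ in which $\sltwo$, $f\otimes\xi$ and $\delta$ act by these operators. As these elements generate $\fg$, the action is unique, and so is independent of $n$, of the word, and of the isotopy. It is graded and commutes with cobordism maps because its generators have these properties.
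\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cables}]
The generators of $\fS_n$ act by maps induced by annular link cobordisms, with suitably chosen signs \cite[Sec.~7]{GLW}. These commute with $\fg$ by Theorem \ref{thm:action}.
\end{proof}

For the same reason, $\fg$ acts on the direct limits $\SKh^{even}(K)$ and $\SKh^{odd}(K)$ of \cite[Sec.~7]{GLW}. Question 1 of that paper asks whether $\widehat{\mathfrak{sl}}_2$ acts on these spaces. We obtain an action of its subalgebra $\sltwo[y]$, but we do not construct the negative modes.

\section{Weyl modules and the homology of braid closures}\label{sec:weyl}

\subsection{The submodule generated by the highest weight vector}

Let $\beta$ be a braid word on $n$ strands, with Rouquier complex $M$. The closure of a nonempty word in the $E_i$ has fewer than $n$ essential circles. So the weight $n$ part of $\CKh(\widehat\beta)$ is spanned by the vector $v_\beta=v_+^{\otimes n}$ in the oriented resolution, which has homological degree $0$. It follows that $v_\beta$ is killed by $\delta$, and by $h\otimes p$ for every nonconstant monomial $p$.

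\begin{proposition}\label{prop:quotient}
There is a surjection of $\fg$--modules $\cW_n\to U(\fg)v_\beta$ sending the class of $\bv$ to $v_\beta$.
\end{proposition}

\begin{proof}
Let $\pi\in\Ext^0_\cT(\cF,\cF)$ be the projection to weight $n$. Suppose that $u\in U(\fa)$ satisfies $\rho(u)\bv=0$. Then $\res(\tilde\rho(u)\pi)=0$, so $\tilde\rho(u)\pi=0$ by Proposition \ref{prop:injective}. Hence $uv_\beta=\ev_M(\tilde\rho(u)\pi)v_\beta=0$.

Thus $\rho(u)\bv\mapsto uv_\beta$ is well defined, and by Lemma \ref{lem:weyl} it descends to $\cW_n$. Since $\delta$ kills both $\bv$ and $v_\beta$, this map is $\fg$--linear, with image $U(\fg)v_\beta$.
\end{proof}

\subsection{Powers of the full twist}

Fix $\ell$ with $2\ell\geq n^2$, and let $M$ be the Rouquier complex of the positive word $\FT^\ell$. It lies in degrees $\geq0$, with $M^0=\one$. Let
\[
G:=\cT(M,-),
\]
the total complex of the modules $\cT(M^a,-)$. It lies in degrees $\leq0$. By the Yoneda lemma, $\Ext_\cT(G,F)=H(F(M))$, naturally in $F\in D(\cT)$. In particular, $v_{\FT^\ell}$ corresponds to a map of dg modules $\nu\colon G\to\cF$. At the object $\one$, it is a map $G(\one)\to\C v_+^{\otimes n}$ which takes the cycle $g_0=\id\colon M^0\to\one$ to $v_+^{\otimes n}$.

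The plan is to show that $\fS_n$ acts trivially on the cohomology of $G(\one)$ in a large range of degrees, whereas $\oL$ has no invariants in positive degree. This will leave no room for relations on $v_{\FT^\ell}$ beyond those of $\cW_n$.

Let $b_i\in H^0(\cA)$ be the class of the $0$--simplex with $Y_0=B_i$ and $g=\id_{B_i}$.

\begin{lemma}\label{lem:vanishing}
Each $b_i$ acts by zero on $H^j(G(\one))$ for $j>-2\ell$.
\end{lemma}

\begin{proof}
The comultiplication $B_i\to B_iB_i$, with $Y_0=B_i$, is a morphism $\one\to B_i$ in $\cT$. Its composite with the counit $B_i\to\one$ is $b_i$. So it suffices to show that $H^j(G(B_i))=0$ for $j>-2\ell$.

Filter $G(B_i)$ by simplicial degree $r$. This filtration is exhaustive and bounded below. Its $r$th quotient is a direct sum of complexes $\Hom(MY_0,Y_rB_i)$, shifted down in degree by $r$. Let $Y_0^\vee$ be the reverse of the word $Y_0$, and write the nonempty word $Y_rB_iY_0^\vee$ as $ZB_m$. By adjunction,
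\[
\Hom(MY_0,Y_rB_i)\cong\Hom(M,ZB_m)\cong\Hom(MB_m,Z).
\]

The half twist has a positive word beginning with $\sigma_m$, and one ending with $\sigma_m$. Since $\FT$ is central, it follows that $\FT=\gamma_m\sigma_m^2$ for a positive braid $\gamma_m$, which commutes with $\sigma_m$. Thus $\FT^\ell=\gamma_m^\ell\sigma_m^{2\ell}$. Now $\Delta_mB_m$ is homotopy equivalent to $B_m$ placed in degree $1$. So $MB_m$ is homotopy equivalent to a complex in degrees $\geq2\ell$, and $\Hom(MB_m,Z)$ has no cohomology above degree $-2\ell$.
\end{proof}

For a dg $\Omega$--module $N$, let $s_i^*N$ be its twist by the automorphism $s_i$ of $\Omega$. The next lemma uses the description in \cite{GHW} of permutations as classes of Rouquier complexes.

\begin{lemma}\label{lem:equivariance}
For every dg $\cA$--module $N$, there is a morphism $s_i^*N\to N$ in $D(\Omega)$ which induces the action of $1-b_i$ on cohomology.
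\end{lemma}

\begin{proof}
Write $C(\cC)$ for the normalized Hochschild complex, over $\C$, of a dg category $\cC$. If $\cC$ is $R\otimes R$--linear, then shuffle products make $C(\cC)$ a dg $\Omega$--bimodule, naturally for $R\otimes R$--linear dg functors. For $C(\cS)=\cA$, this structure is given by multiplication on the two sides.

Since $\Delta_i$ is invertible, the dg algebra $\End(\Delta_i)$ has cohomology $R$, in degree $0$. Left multiplication by $p\in R$ on $\Delta_i$ is homotopic to right multiplication by $s_i(p)$. Let $R_{s_i}$ denote $R$ with the corresponding $R\otimes R$--algebra structure. We have $R\otimes R$--linear dg functors
\[
R_{s_i}\longleftarrow\tau_{\leq0}\End(\Delta_i)\longrightarrow\mathrm{Ch}^b(\cS)\longleftarrow\cS,
\]
where $\mathrm{Ch}^b(\cS)$ is the dg category of bounded complexes over the additive closure of $\cS$. The first functor is a quasi-isomorphism and the last is a Morita equivalence, so both induce quasi-isomorphisms on $C(-)$ \cite{Keller}. By the Hochschild-Kostant-Rosenberg theorem, $C(R_{s_i})$ is quasi-isomorphic to the twisted bimodule $\Omega_{s_i}$.

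We obtain a morphism $\Omega_{s_i}\to\cA$ in the derived category of $\Omega$--bimodules. It takes $1$ to the class of $\id_{\Delta_i}$. By additivity of traces, this class is $[\id_\one]-[\id_{B_i}]=1-b_i$. The required morphism is the composite
\[
s_i^*N=\Omega_{s_i}\otimes^L_\Omega N\longrightarrow\cA\otimes^L_\Omega N\longrightarrow N. \qedhere
\]
\end{proof}

Let $\bK=\Omega\otimes\Lambda^\vee$ be the Koszul resolution of the $\Omega$--module $\C$, where $\Lambda^\vee$ is the graded dual of $\Lambda$. Its differential is a combination, with nonzero constant coefficients, of $\sum_ix_i\otimes\xi_i$ and $\sum_i\theta_i\otimes y_i$. The action of $\Lambda$ on $\bK$ realizes the isomorphism $\Lambda\cong\Ext_\Omega(\C,\C)$. Let
\[
\oK:=\Omega\otimes\oL^\vee\subset\bK .
\]
This is a semifree dg submodule of finite rank, stable under the diagonal action of $\fS_n$. Precomposition with the augmentation $\varepsilon\colon\oK\to\C$ is the quotient map
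\begin{equation}\label{eq:quotient}
\Lambda=\Ext_\Omega(\C,\C)\longrightarrow\Ext_\Omega(\oK,\C)=\oL .
\end{equation}

\begin{lemma}\label{lem:factor}
The augmentation $\varepsilon$ factors as a composite of maps of dg $\Omega$--modules
\[
\oK\xrightarrow{\ z\ }G(\one)\xrightarrow{\ \nu\ }\C v_+^{\otimes n}\cong\C .
\]
\end{lemma}

\begin{proof}
For a dg $\Omega$--module $N$, filter the complex $\Hom_\Omega(\oK,N)=\oL\otimes N$ by degree in $\oL$. The filtration is finite, and gives a spectral sequence with
\[
\mathsf E_1^{p,j}=\oL^p\otimes H^j(N),\qquad d_r\colon\mathsf E_r^{p,j}\longrightarrow\mathsf E_r^{p+r,\,j-r+1}.
\]
Quasi-isomorphisms induce isomorphisms on $\mathsf E_1$. So from $\mathsf E_1$ on, the spectral sequence is functorial for morphisms in $D(\Omega)$. Moreover, the action of $s_i$ on $\oK$ identifies the spectral sequence of $N$ with that of $s_i^*N$.

Take $N=G(\one)$. Composing this identification with the morphism of Lemma \ref{lem:equivariance} gives an endomorphism $\phi_i$ of the spectral sequence, which acts on $\mathsf E_1$ as $s_i\otimes(1-b_i)$. By Lemma \ref{lem:vanishing}, $\phi_i=s_i\otimes\id$ on $\mathsf E_1^{p,j}$ whenever $j>-2\ell$. In particular, the class $1\otimes[g_0]\in\mathsf E_1^{0,0}$ is fixed by every $\phi_i$.

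Suppose this class survives to $\mathsf E_r$. Its image under $d_r$ is an element of $\mathsf E_r^{r,1-r}$ fixed by every $\phi_i$. If $r>n^2$, this group vanishes. If $1\leq r\leq n^2$, then $1-r>-2\ell$. In that case the $\phi_i$ make $\mathsf E_r^{r,1-r}$ a subquotient of a sum of copies of the $\fS_n$--module $\oL^r$, so it has no nonzero invariants. In either case the differential of the class is zero.

Hence there is a cycle $z\in\Hom_\Omega(\oK,G(\one))$ of degree $0$ whose component in $\oL^0\otimes G(\one)$ is cohomologous to $1\otimes g_0$. The degree $0$ part of $\Hom_\Omega(\oK,\C)$ is $\C\varepsilon$, and $\nu(g_0)=v_+^{\otimes n}$. So $\nu z=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
The first statement is Proposition \ref{prop:quotient}. For the second, suppose first that $\beta=\FT^\ell$, and let $u\in U(\fa)$ be homogeneous with $uv_\beta=0$. By the Yoneda lemma, $\tilde\rho(u)\circ\nu=0$ in $\Ext_\cT(G,\cF)$. Evaluate at $\one$, restrict to $\Omega$, and precompose with the map $z$ of Lemma \ref{lem:factor}. We find that the class
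\[
\rho(u)\bv\in\Lambda\otimes V^{\otimes n}=\Ext_\Omega(\C,V^{\otimes n})
\]
vanishes after precomposition with $\varepsilon$. By \eqref{eq:quotient}, its image in $\oL\otimes V^{\otimes n}$ is zero. So the surjection $\cW_n\to U(\fg)v_\beta$ is injective.

Now let $\beta=\gamma\,\FT^\ell$, where $\gamma$ is a product of conjugates $\alpha\sigma_i\alpha^{-1}$. Suppose that a word $\beta''$ is obtained from a word $\beta'$ by deleting a positive letter. Projection to the $0$--resolution of that crossing is a chain map $\CKh_q(\widehat{\beta'})\to\CKh_q(\widehat{\beta''})$, which at $q=1$ commutes with $\sltwo$ and $\partial_-$. It therefore induces a map of $\fg$--modules, and this map sends $v_{\beta'}$ to $v_{\beta''}$.

Deleting the middle letter of each conjugate leaves a word for $\FT^\ell$. We obtain a composite $\cW_n\to U(\fg)v_\beta\to U(\fg)v_{\FT^\ell}$, which is injective by the previous case. So its first factor is injective.
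\end{proof}

\subsection{Faithfulness}

Let $\bL\sqcup\bL'$ be the annular link obtained by placing $\bL'$ in an annulus surrounding the annulus of $\bL$.

\begin{lemma}\label{lem:tensor}
There is an isomorphism of $\fg$--modules $\SKh(\bL\sqcup\bL')\cong\SKh(\bL)\otimes\SKh(\bL')$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BPW}(2), $\cF_q$ takes nested unions to tensor products. So $\delta$ acts on the tensor product by the Leibniz rule. The same is true of $\partial_-$ and $\sltwo$, with one exception: if $\bL$ has odd winding number, then $e$ and $f$ act on the second factor with an extra sign. This sign is removed by conjugating the second factor by $(\sqrt{-1})^{\,j'+k}$, which commutes with $h$, $\partial_-$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faithful}]
Let $J\subset U(\fg)$ be the intersection of the annihilators of all the modules $\SKh(\bL)$. It is a graded ideal.

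We first show that $J\cap\fg=0$. The $(i,j')$--homogeneous pieces of $\fg$ are $\C\delta$, $\sltwo\otimes y^r$ and $\sltwo\otimes y^r\xi$, and each is irreducible under $\sltwo$. Since $[\delta,f\otimes y^r\xi]=f\otimes y^{r+1}$, any nonzero graded ideal of $\fg$ contains some $f\otimes y^r$. But for $n>r$, the vector $\rho(f\otimes y^r)\bv=\sum_iy_i^r\otimes f^{(i)}v_+^{\otimes n}$ is nonzero in $\cW_n$. So $f\otimes y^r\notin J$, by Theorem \ref{thm:weyl}.

Suppose that $J\neq0$, and choose a nonzero $u\in J$ of least Poincar\'e-Birkhoff-Witt degree $m$. The empty link shows that $u$ lies in the augmentation ideal. So, writing $\Delta$ for the coproduct,
\[
\Delta(u)-u\otimes1-1\otimes u\ \in\ U(\fg)_{<m}\otimes U(\fg)_{<m}.
\]
By Lemma \ref{lem:tensor}, this element has zero image in $U(\fg)/J\otimes U(\fg)/J$. By minimality, $U(\fg)_{<m}$ embeds in $U(\fg)/J$, so the element is zero. Thus $u$ is primitive, and hence lies in $\fg$. This contradicts $J\cap\fg=0$.
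\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Trivial braids and stabilized unknots}

The homology of a trivial braid closure lies in a single bidegree $(i,j')$. That of the closure of $\sigma_1\cdots\sigma_{n-1}$ lies in two bidegrees, which differ by $(1,2)$ \cite[Sec.~9]{GLW}. In both cases the new operators vanish for degree reasons.

\subsection{Annular $(2,m)$--torus links}

Let $\beta=\sigma_1^m$ with $m\geq2$. Its complex in $\cB$ is homotopy equivalent to the well-known complex
\[
\one\xrightarrow{\ \text{saddle}\ }E_1\xrightarrow{\ t-b\ }E_1\xrightarrow{\ t+b\ }E_1\xrightarrow{\ t-b\ }\cdots
\]
with $m$ copies of $E_1$. Here $t$ and $b$ are dots on the top and bottom arcs. In the closure, these arcs form one trivial circle, and a dot crosses the seam once in moving from one arc to the other. So $t=q^{\pm2}b$ in $\BN_q(A)$.

At $q=1$, the homology in degree $0$ is the three-dimensional representation of $\sltwo$ generated by $v_\beta$. In each degree $1\leq i\leq m$ there is a class $u_i$, represented by $w_+$ for $i$ odd and by $w_-$ for $i$ even. If $m$ is even, there is one further class, $w_+$ in degree $m$.

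Differentiating $t-b=(q^{\pm2}-1)b$ at $q=1$ gives
\[
\delta u_i=\pm2\,u_{i+1}\qquad\text{for odd }i<m .
\]
Since $\partial_-(v_+\otimes v_+)=w_+$ and $\delta v_\beta=0$, we get
\[
(f\otimes\xi)v_\beta=u_1,\qquad(f\otimes y)v_\beta=\delta u_1=\pm2\,u_2 .
\]
So $v_\beta$ generates a five-dimensional module. This is $\cW_2$, since $\oL_2$ has basis $1$, $\xi_1-\xi_2$, $y_1-y_2$. As an $\exsltwo$--module, the line $\C u_2$ splits off as a trivial summand. Already for the annular Hopf link, the polynomial current algebra connects it to the highest weight vector.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:functor}]
We use the diagrammatic presentation of $\cS$ due to Elias-Khovanov \cite{EK} (see also \cite{EW}), with simple roots $x_i-x_{i+1}$. Put $\zeta_i=(\sqrt{-1})^{\,i-1}$, and write $\bullet_i$ for a dot on the $i$th sheet. Assign to the generators:
\begin{itemize}
\item to $x_i$, the morphism $\zeta_i^2\,\bullet_i$;
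\item to the univalent vertices $\one\to B_i$ and $B_i\to\one$, the saddles multiplied by $\zeta_i$;
\item to the trivalent vertices $B_i\to B_iB_i$ and $B_iB_i\to B_i$, the birth and death of the circle in $E_iE_i$, multiplied by $\zeta_i^{-1}$;
\item to the four-valent vertices, the isotopies $E_iE_j\to E_jE_i$;
\item to the six-valent vertices, zero.
\end{itemize}
This assignment preserves degrees. We check the relations.

\emph{One color.} In each Frobenius algebra relation, the two sides are isotopic cobordisms with the same scalar. The needle maps to a cobordism containing an undotted sphere, which is zero. The barbell maps to $\zeta_i^2$ times a tube joining sheets $i$ and $i+1$. By neck cutting this is $\zeta_i^2(\bullet_i+\bullet_{i+1})$, which is the image of $x_i-x_{i+1}$.

\emph{Polynomials.} The forcing relation says that $p\otimes\id-\id\otimes s_i(p)$ equals $\partial_i(p)$ times the composite $B_i\to\one\to B_i$, where $\partial_i$ is the divided difference operator. By the twisted Leibniz rule it suffices to check this for the generators of $R$. Let $t$ and $b$ be dots on the two arcs of $E_i$. By neck cutting, the composite maps to $\zeta_i^2(t+b)$. For $p=x_i$, the left side maps to $\zeta_i^2t-\zeta_{i+1}^2b=\zeta_i^2(t+b)$, as required. The polynomial $x_i+x_{i+1}$ acts by zero on each side of $E_i$. The remaining $x_j$ are dots on through sheets, and slide freely.

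\emph{Distant colors.} In each relation involving four-valent vertices but no six-valent vertex, the two sides are isotopic cobordisms with the same scalar.

\emph{Adjacent colors.} A relation in which every term contains a six-valent vertex becomes $0=0$. Two relations remain. Let $|i-j|=1$. Let $\kappa\colon B_iB_jB_i\to B_i$ be the univalent vertex on $B_j$ followed by the trivalent vertex, and let $\kappa'\colon B_i\to B_iB_jB_i$ be its reflection. Each maps to $\zeta_j\zeta_i^{-1}$ times the isotopy between $E_iE_jE_i$ and $E_i$.

The first relation says that a composite of two six-valent vertices equals $\id+\kappa'\kappa$. The image of this sum is $(1+\zeta_j^2\zeta_i^{-2})\id=0$.

The second says that a six-valent vertex with a univalent vertex attached, viewed as a map $B_iB_jB_i\to B_iB_j$, is a sum of two terms. One is the univalent vertex on the last $B_i$. The other is $\kappa$ followed by the univalent vertex creating $B_j$. Both map to multiples of the same cobordism, a union of two disks, with coefficients $\zeta_i$ and $\zeta_j^2\zeta_i^{-1}=-\zeta_i$. So the image of their sum is zero.
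\end{proof}

\end{document}
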